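\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[L\'evy Flights and Fronts with a Cutoff]
{The Speed of Fisher-KPP Fronts with L\'evy Flights and a Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\partial_t u=\cL u+f(u)\one_{u>\eps}$ is studied, where $\cL$ generates a L\'evy process with finite mean and $f$ is a monostable reaction with $f'(0)=1$. If the jumps have heavy tails, the front speed diverges as the cutoff $\eps$ tends to zero. Its exact leading order is determined, with no regularity or symmetry assumption on the L\'evy measure. For fractional diffusion of order $\alpha\in(1,2)$ it is an explicit multiple of $\eps^{-1/\alpha}|\log\eps|^{1/\alpha-1}$. In this case two correction terms are also computed, and the limiting shape of the invaded region is found in every dimension. The proofs rest on the construction of travelling sub- and supersolutions whose speeds agree asymptotically.
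\end{abstract}

\maketitle

\section{Introduction}

Fronts of the equation $\partial_tu=\partial_x^2u+u(1-u)$ of \cite{kpp} are driven by the growth of arbitrarily small densities, which a finite population does not have. Brunet and Derrida \cite{bd} therefore proposed to switch the reaction off below a level $\eps$, the density of a single individual. They predicted that this changes the speed from $2$ to
\begin{equation}\label{bdlaw}
2-\frac{\pi^2+o(1)}{(\log\eps)^2}\qquad(\eps\to0).
\end{equation}
Proofs were given in \cite{dpk} and \cite{bdl}, and the corresponding law for the equation with noise was established in \cite{mmq}.

\smallskip
This paper solves the cutoff problem for dispersal with heavy tails. The equation is
\begin{equation}\label{eq}
\partial_tu=\cL u+f_\eps(u),\qquad f_\eps(\zeta)=f(\zeta)\one_{\zeta>\eps},
\end{equation}
where $0<\eps<1$ and
\begin{equation}\label{gen}
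\cL w(x)=\tfrac12\sigma^2w''(x)+bw'(x)+\int_\R\bigl(w(x+y)-w(x)-yw'(x)\one_{|y|\le1}\bigr)\,\nu(dy).
\end{equation}
The function $f$ is Lipschitz continuous on $[0,1]$, positive on $(0,1)$, and zero at both endpoints. It has a positive derivative at $0$, and time is scaled so that $f'(0)=1$. The KPP condition $f(\zeta)\le\zeta$ is not needed. Initial data are measurable and satisfy
\begin{equation}\label{data}
0\le u_0\le1,\qquad u_0(-\infty)=0,\qquad u_0(+\infty)=1 .
\end{equation}
The front is thus pulled to the left by the right tail of $\nu$. Its lower and upper speeds are
\begin{align*}
\underline c(\eps)&=\sup\Bigl\{c:\ \lim_{t\to\infty}\,\inf_{x\ge-ct}u(x,t)=1\Bigr\},\\
\overline c(\eps)&=\inf\Bigl\{c:\ \lim_{t\to\infty}\,\sup_{x\le-ct}u(x,t)=0\Bigr\}.
\end{align*}
If $u$ is a travelling wave, both equal the wave speed.

\smallskip
Without a cutoff, heavy tails make the front accelerate. This was proved in \cite{cr} for $\cL=-(-\Delta)^{\alpha/2}$ and in \cite{garnier} for integrable kernels. There is then no finite speed around which an expansion like \eqref{bdlaw} could be made. A cutoff turns $f$ into a reaction of ignition type. For regular reactions of this type, travelling waves exist if $1<\alpha<2$ \cite{mrs}, and they do not exist if $\alpha\le1$ \cite{gh}. See \cite{zz} for rates of acceleration and \cite{bc} for more general L\'evy measures. These papers keep the ignition threshold fixed.

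\smallskip
How fast the speed diverges as the population becomes large was studied by Brockmann and Hufnagel \cite{bh}, whose heuristic arguments and simulations point to a power of the population density. The closest rigorous result appears to be that of B\'erard and Maillard \cite{bm}, which concerns a different model. For the $n$-particle branching random walk with jump tails of order $z^{-\alpha}$, $\alpha>1$, they found a speed of order $n^{1/\alpha}(\log n)^{1/\alpha-1}$, with a constant defined through a limiting process. For \eqref{eq}, the asymptotics of the speed do not seem to have been known, even for the fractional Laplacian.

\medskip
The main result is a single formula for all heavy tails with a finite first moment. Put
\[
N(z)=\nu\bigl((\max\{z,1\},\infty)\bigr),\qquad I(z)=\int_z^\infty N(y)\,dy ,
\]
and call $q>0$ \emph{admissible} if
\begin{equation}\label{adm}
I(z)\le q\max\{\eps,e^{-z/q}\}\qquad\text{for all } z\ge0 .
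\end{equation}
It is shown that $\underline c(\eps)$ and $\overline c(\eps)$ are both asymptotic to the infimum $\hat c(\eps)$ of the admissible numbers. For $\cL=-(-\Delta)^{\alpha/2}$ with $1<\alpha<2$, the counterpart of \eqref{bdlaw} is therefore
\begin{equation}\label{fraclaw}
\underline c(\eps)\sim\overline c(\eps)\sim
\left(\frac{\Gamma(\alpha-1)\sin(\pi\alpha/2)}{\pi\,\eps\,|\log\eps|^{\alpha-1}}\right)^{1/\alpha}.
\end{equation}
The speed is not a pure power of $\eps$, and its order agrees with that in \cite{bm} for $n=1/\eps$. Section 2 constructs the comparison waves. Section 3 contains the main result, a refinement of \eqref{fraclaw}, and a shape theorem in $\R^d$. The comparison principle for the discontinuous reaction $f_\eps$ is proved in section 4.

\section{Two Classes of Comparison Waves}

Fix $M\ge1$, and assume that
\begin{equation}\label{size}
\sigma^2+|b|+\int_\R\min\{y^2,|y|\}\,\nu(dy)\le M .
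\end{equation}
Then $N\le M$ and $I(0)\le M$. Write $T=\log(1/\eps)$.

\smallskip
A \emph{profile} is a bounded non-decreasing function $W\in C^1(\R)$ with $W(-\infty)=0$ whose derivative is bounded and Lipschitz continuous. It is an \emph{upper wave} with speed $c$ if $W(\infty)>1$ and there is $\eta>0$ such that, for almost all $x$,
\begin{equation}\label{wave}
cW'(x)-\cL W(x)\ge f_\eps(\zeta)\quad\text{whenever } \zeta\in[0,1],\ |\zeta-W(x)|\le\eta .
\end{equation}
It is a \emph{lower wave} if $\eps<W(\infty)<1$ and \eqref{wave} holds with $\le$ in place of $\ge$. By Corollary \ref{speeds}, an upper wave gives $\overline c\le c$ and a lower wave gives $\underline c\ge c$.

\smallskip
Split $\cL=\cL_0+\cL_-+\cL_+$, where $\cL_\pm$ contains the jumps with $\pm y>1$. Then
\begin{equation}\label{plus}
\cL_+W=\cN W',\qquad\text{where}\quad \cN k(x)=\int_0^\infty k(x+z)N(z)\,dz .
\end{equation}
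If a profile satisfies $|W''|\le W'$, then $|W''(x+y)|\le eW'(x)$ for $|y|\le1$. Since $\cL_-W\le0$, Taylor's formula gives
\begin{equation}\label{slow}
\cL W\le4MW'+\cN W' .
\end{equation}

In the next two propositions, $0<\delta<1$ and $\rho=1+\delta$. Constants $C$, and the meaning of ``large $q$'', depend only on $\delta$, $f$ and $M$.

\begin{proposition}\label{upper}
If $q$ is large and admissible, there is an upper wave with speed $c=\rho^5q$.
\end{proposition}

\begin{proof}
The wave will be a sum $P+B$. The function $P$ describes growth, and $B$ collects the long jumps while staying below the cutoff.

\smallskip
\emph{Step 1: the function $P$.} Choose $a\in(0,\frac12)$ with $f(\zeta)\le\rho\zeta$ on $[0,2a]$, and $K_0$ with $f(\zeta)\le K_0\zeta$ on $[0,1]$. Set $K=3K_0/\delta+8$ and $A=[\eps\delta/2,\eps/\delta]\cup[a,\rho]$. Define $G(0)=0$ and
\[
G(v)=v\max\bigl\{\rho^3,\ K\bigl(1-\operatorname{dist}(\log v,\log A)\bigr)\bigr\}\qquad(0<v\le\rho),
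\]
and let $G$ be affine on $[\rho,\rho^2]$ with $G(\rho^2)=0$. Then $G(v)\le Kv$, with equality on $A\cap(0,\rho]$, and $|G'|\le2K/\delta$. Let $P$ solve
\[
cP'=G(P),\qquad P(0)=1 .
\]
This is a profile with $P(\infty)=\rho^2$, and $|P''|\le P'$ for large $q$.

Put $\lambda=\rho^3/c=1/(\rho^2q)$. We have $(\log P)'=\lambda$ except when $\log P$ is within distance $1$ of $\log A$. These values form a set of length at most $\log(2/\delta^2)+\log(2/a)+4$. Hence
\begin{equation}\label{growth}
P'(x+z)\le\frac Kc\,P(x+z)\le\frac Cq\,e^{\lambda z}P(x)\qquad(z\ge0).
\end{equation}

\smallskip
\emph{Step 2: short jumps.} For $0\le z\le qT$, admissibility gives
\[
I(z)\le\min\{M,qe^{-z/q}\}\le Mq^{1/\rho}e^{-z/(\rho q)} .
\]
Integration by parts yields
\[
\int_0^{qT}e^{\lambda z}N(z)\,dz\le I(0)+\lambda\int_0^{qT}e^{\lambda z}I(z)\,dz\le M+\frac M\delta\,q^{1/\rho}.
\]
The right hand side is $o(q)$. By \eqref{slow} and \eqref{growth}, it follows for large $q$ that
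\begin{equation}\label{Pineq}
cP'-\cL P\ge G(P)-\delta P-Q,\qquad Q(x)=\int_{qT}^\infty P'(x+z)N(z)\,dz .
\end{equation}

\smallskip
\emph{Step 3: long jumps.} The function $Q$ is bounded, $|Q'|\le Q$, and
\[
\int_\R Q=\rho^2I(qT)\le\rho^2q\eps .
\]
The operator $\cN$ has norm at most $M$ on $L^1$ and on $L^\infty$. For large $q$ we may therefore define
\[
k=\sum_{n\ge0}(c-4M)^{-n-1}\cN^nQ,\qquad B(x)=\int_{-\infty}^xk .
\]
This series has the form of the Pollaczek-Khinchine formula for ruin probabilities. We have $|k'|\le k$ and $(c-4M)k-\cN k=Q$. Thus \eqref{slow} gives
\begin{equation}\label{Bineq}
cB'-\cL B\ge Q,\qquad 0\le B\le\frac{\rho^2q\eps}{c-5M}\le\frac\eps{\rho^2}.
\end{equation}

\smallskip
\emph{Step 4: the reaction.} Let $W=P+B$ and $\eta=\eps\delta/\rho^2$. By \eqref{Pineq} and \eqref{Bineq}, it is enough to show that $f_\eps(\zeta)\le G(P)-\delta P$ whenever $\zeta\in[0,1]$ and $|\zeta-W|\le\eta$. In this situation $P\le\rho$ and $\zeta\le P+\eps/\rho$. The claim is clear if $\zeta\le\eps$. If $\zeta>\eps$, then $P>\eps\delta/2$, and two cases remain. If $P\in A$, then
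\[
f(\zeta)\le K_0(P+\eps)\le3K_0P/\delta\le(K-\delta)P .
\]
If $\eps/\delta<P<a$, then $\zeta\le\rho P\le2a$, and so $f(\zeta)\le\rho^2P\le(\rho^3-\delta)P$.
\end{proof}

\begin{proposition}\label{lower}
If $q$ is large and not admissible, there is a lower wave $U$ with speed $c=\rho^{-5}q-M$. The same $U$, $c$ and $\eta$ serve for every generator that satisfies \eqref{size} and has a tail function at least $N$.
\end{proposition}

\begin{proof}
Let \eqref{adm} fail at $z_0$. Put $\mu=\max\{\eps,e^{-z_0/q}\}$ and $\tau=\log(1/\mu)$. Then $q\tau\le z_0$, and so
\begin{equation}\label{fail}
I(q\tau)>q\mu,\qquad \eps\le\mu<M/q .
\end{equation}
In particular, $\mu$ is small and $\tau$ is large when $q$ is large.

\smallskip
\emph{Step 1: construction.} Choose $a>0$ such that $4a\le\rho^{-2}-\rho^{-3}$ and $f(v)\ge v/\rho$ on $[0,3a]$. We may assume that $\rho^2\mu\le2a$. On $[0,1/\rho]$ put
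\[
F(v)=\min\{v/\rho^2,\ f(v)/\rho,\ 1/\rho-v\},
\]
so that $F(v)=v/\rho^2$ on $[0,3a]$. Let $\omega$ rise linearly from $0$ to $1$ on $[\rho\mu,\rho^2\mu]$, and let $\chi$ fall linearly from $1$ to $0$ on $[3a,4a]$. Both are continued by constants. Finally let $n(z)=\int_0^1N(z+y)\,dy$. This function is non-increasing and $M$-Lipschitz, and $N(z+1)\le n(z)\le N(z)$. Define $U$ by
\begin{equation}\label{ode}
\rho^{-5}q\,U'(x)=\omega(U)F(U)+\rho^{-3}\chi(U)\,n(-x),\qquad U(-\infty)=0 .
\end{equation}
Near $-\infty$ this means $U(x)=\rho^2q^{-1}\int_{-x}^\infty n$. The solution is global and non-decreasing, with values in $[0,1/\rho)$. The Lipschitz constant of $\omega F$ is bounded independently of $\mu$, and hence
\begin{equation}\label{small}
|U'|+|U''|\le C/q .
\end{equation}

\smallskip
\emph{Step 2: $U(0)\ge\rho^{-2}$.} Let $x_1=1-q\tau$. If $U(x_1)<\rho^2\mu$, then $\chi(U)=1$ on $(-\infty,x_1]$. By \eqref{ode} and \eqref{fail} this would give $U(x_1)\ge\rho^2I(q\tau)/q>\rho^2\mu$, a contradiction. So $U\ge\rho^2\mu$ and $\rho^{-5}qU'\ge F(U)$ to the right of $x_1$. The level $\rho^{-2}$ is therefore reached within a distance
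\[
\rho^{-5}q\int_{\rho^2\mu}^{\rho^{-2}}\frac{dv}{F(v)}\le\rho^{-5}q\,(\rho^2\tau+C)\le q\tau-1 .
\]
It also follows that $U(\infty)=1/\rho\in(\eps,1)$.

\smallskip
\emph{Step 3: verification.} If $U(x)<4a$, then $x<0$, and each jump $y>\max\{-x,1\}$ satisfies $U(x+y)-U(x)\ge\rho^{-2}-4a\ge\rho^{-3}$. Thus $\cL_+U\ge\rho^{-3}\chi(U)n(-x)$ everywhere, and \eqref{ode} gives
\begin{equation}\label{Uineq}
cU'-\cL U\le\omega(U)F(U)-MU'-(\cL_0+\cL_-)U .
\end{equation}
Suppose that $U(x)\le2a$. Then $U(x+1)\le3a$ by \eqref{small}. The right hand side of \eqref{ode} is therefore non-decreasing on $(-\infty,x+1]$, and $U$ is convex there. Hence $(\cL_0+\cL_-)U(x)\ge-MU'(x)$, and $cU'-\cL U\le\omega(U)F(U)$ at $x$. If $U(x)\ge2a$, then \eqref{small} and \eqref{Uineq} give $cU'-\cL U\le f(U)/\rho+C/q$.

Since $f$ has a positive minimum on $[2a,1/\rho]$, we conclude for large $q$ that $cU'-\cL U\le0$ where $U\le\rho\mu$, and that $cU'-\cL U\le f(U)-\eta_0$ where $U\ge\rho\mu$, with some $\eta_0>0$. As $\rho\mu>\eps$, the function $U$ is a lower wave if $\eta$ is small. The generator entered this step only through \eqref{size} and a lower bound for its tail.
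\end{proof}

For later use, note that $U'$ and $U''$ tend to $0$ at $+\infty$, and that $U'>0$ everywhere if $N>0$. If $\sigma=0$, the inequalities of step 3 hold at every point.

\section{Results on the Cutoff Speed}

In the one-dimensional statements, $u$ is any solution of \eqref{eq}, in the sense of section 4, with data as in \eqref{data}. The first theorem is uniform in the cutoff and in the generator.

\begin{theorem}\label{main}
For every $\delta>0$ there is $c_0=c_0(\delta,f,M)$ with the following property. If $\cL$ satisfies \eqref{size} and $\hat c(\eps)\ge c_0$, then
\[
(1-\delta)\,\hat c(\eps)\le\underline c(\eps)\le\overline c(\eps)\le(1+\delta)\,\hat c(\eps).
\]
For fixed $\cL$ and $\eps\to0$ there are two cases.

a) If $\int_1^\infty e^{\lambda y}\nu(dy)=\infty$ for all $\lambda>0$, then $\underline c(\eps)\sim\overline c(\eps)\sim\hat c(\eps)\to\infty$.

b) Otherwise $\overline c(\eps)$ remains bounded above.
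\end{theorem}

Condition \eqref{adm} has a simple meaning. A fully occupied half line that approaches with speed $q$ has deposited the density $I(z)/q$ at distance $z$ from its edge. This deposit must exceed $\eps$ in order to grow at all. It must exceed $e^{-z/q}$ in order to reach order one before the half line arrives. A speed is admissible if no deposit does both. According to the theorem, repeated jumps, the shape of $f$ and the local part of $\cL$ have no influence at leading order.

\begin{corollary}\label{examples}
Assume \eqref{size}, and let $c(\eps)$ denote either of the two speeds.

a) If $N(z)\sim\kappa(\alpha-1)z^{-\alpha}$ as $z\to\infty$, with $\kappa>0$ and $\alpha>1$, then
\[
c(\eps)\sim\kappa^{1/\alpha}\ell_\eps,\qquad\text{where}\quad\ell_\eps=\eps^{-1/\alpha}\,T^{1/\alpha-1}.
\]

b) If $-\log N(z)\sim\lambda z^p$, with $\lambda>0$ and $0<p<1$, then $c(\eps)\sim\lambda^{-1/p}\,T^{1/p-1}$.
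\end{corollary}

The fractional Laplacian has $\kappa=\pi^{-1}\Gamma(\alpha-1)\sin(\pi\alpha/2)$, which gives \eqref{fraclaw}.

\smallskip
The reaction does enter the corrections. Suppose that $f\in C^2([0,1])$ and $f'(1)<0$. Let $\phi$ be the solution of $\phi'=f(\phi)$ with $\phi(x)\sim e^x$ as $x\to-\infty$. It is a distribution function with exponentially decaying density. Denote its mean by $m_1$ and its variance by $m_2$. For $f(\zeta)=\zeta(1-\zeta)$ one has $m_1=0$ and $m_2=\pi^2/3$.

\begin{theorem}\label{expansion}
Let $f$ be as just described. Let $\cL$ generate a strictly stable process of index $\alpha\in(1,2)$ and any skewness, with $\nu((z,\infty))=\kappa(\alpha-1)z^{-\alpha}$ and $\kappa>0$. Then both $\underline c(\eps)$ and $\overline c(\eps)$ are of the form
\[
\Bigl(\frac\kappa\eps\Bigr)^{1/\alpha}
\Bigl(T+m_1-\frac{\alpha-1+\alpha m_2/2}{T}+O(T^{-2})\Bigr)^{1/\alpha-1}.
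\]
\end{theorem}

Finally, consider \eqref{eq} in $\R^d$ with $1<\alpha<2$ and
\begin{equation}\label{gend}
\cL w(x)=\int_{S^{d-1}}\int_0^\infty\bigl(w(x+r\vartheta)-w(x)-r\vartheta\cdot\nabla w(x)\bigr)\frac{dr}{r^{1+\alpha}}\,\Sigma(d\vartheta).
\end{equation}
Here $\Sigma$ is a finite measure that is not carried by a closed hemisphere. The function
\[
h(p)=\Bigl(\frac1{\alpha(\alpha-1)}\int_{S^{d-1}}(-p\cdot\vartheta)_+^\alpha\,\Sigma(d\vartheta)\Bigr)^{1/\alpha}
\]
is sublinear, and positive for $p\ne0$. It is therefore the support function of a convex body $Z$ with the origin in its interior.

\begin{theorem}\label{shape}
Let $\cL$ be given by \eqref{gend}, and let $0<\delta<1$. For each sufficiently small $\eps$ there is a radius $R$ with the following property. If $u_0$ has compact support, $0\le u_0\le1$, and $u_0\ge\frac12$ on $B(0,R)$, then
\[
\lim_{t\to\infty}\ \inf_{x\in(1-\delta)\ell_\eps tZ}u(x,t)=1,\qquad
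\lim_{t\to\infty}\ \sup_{x\notin(1+\delta)\ell_\eps tZ}u(x,t)=0 .
\]
\end{theorem}

These results concern the deterministic equation \eqref{eq}, and nothing is claimed about models with noise. Equality of $\underline c(\eps)$ and $\overline c(\eps)$ for fixed $\eps$ is neither proved nor needed.

\smallskip
Theorem \ref{expansion} requires a more accurate wave than those of section 2. Following Engler \cite{engler}, we prescribe a distribution function, examine which reaction makes it a wave, and multiply it by a constant close to $1$ before comparing. The distribution function used here is $\phi$, continued by an algebraic precursor. For $x<m_1$ put
\[
H(x)=\kappa\Bigl((m_1-x)^{1-\alpha}+\tfrac12\alpha(\alpha-1)m_2\,(m_1-x)^{-1-\alpha}\Bigr).
\]

\begin{lemma}\label{approx}
Make the assumptions of Theorem \ref{expansion}. For large $\theta$ put $\delta=\theta^{-3}$, and let $\omega(x)$ rise linearly from $0$ to $1$ on $[-\theta,-\theta+\delta]$ and be constant on either side. There are $\beta>0$ and a profile $V$ with $V(\infty)=1$, both depending continuously on $\theta$, such that $\omega f(V)\le2V'$ and
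\begin{equation}\label{residual}
|V'-\beta\cL V-\omega f(V)|\le C\delta\,V'+Ce^{-\theta/3}\,\omega V .
\end{equation}
Moreover, for $-\theta\le x\le-\theta+\delta$,
\begin{equation}\label{level}
V(x)=\beta H(-\theta)\bigl(1+O(\delta)\bigr)=\exp\Bigl(-\theta-\frac{\alpha-1}\theta+O(\theta^{-2})\Bigr).
\end{equation}
The constants depend only on $f$ and $\cL$.
\end{lemma}

\begin{proof}
Let $r=\phi'/\phi$. As $x\to-\infty$, both $r$ and $e^{-x}\phi$ are $1+O(e^x)$. Let $\chi$ fall linearly from $1$ to $0$ on $[-\theta/2-1,-\theta/2]$ and be constant on either side. Define $Y$ by
\[
Y'=\omega rY+\chi H',\qquad Y=H\ \text{ on }(-\infty,-\theta],
\]
where $\chi H'$ means $0$ for $x\ge-\theta/2$. On that half line $Y/\phi$ is a constant, which we call $1/\beta$. Put $V=\beta Y$. Then $V=\phi$ for $x\ge-\theta/2$.

Integration of $(Y/\phi)'=(\omega-1)rY/\phi+\chi H'/\phi$ gives
\begin{align*}
\frac1\beta&=\bigl(1+O(\delta)\bigr)\Bigl(e^\theta H(-\theta)+\int_{-\theta}^{-\theta/2}\chi H'e^{-x}\,dx\Bigr)\\
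&=e^\theta H(-\theta)\Bigl(1+\frac{\alpha-1}\theta+O(\theta^{-2})\Bigr).
\end{align*}
Since $V'\le CV$ on $[-\theta,-\theta+\delta]$, this proves \eqref{level}. It also shows that $\beta\le C\theta e^{-\theta}$.

With $\psi=V-\phi$, the expression in \eqref{residual} equals
\begin{equation}\label{terms}
\omega\bigl(rV-f(V)\bigr)+\beta(\chi H'-\cL\phi)-\beta\cL\psi .
\end{equation}
The first term vanishes for $x\ge-\theta/2$. For $x\le-\theta/2$ we have $V\le Ce^{-\theta/2}$, and its absolute value is at most $Ce^{-\theta/2}\omega V\le C\delta V'$. The same estimate gives $\omega f(V)\le2V'$.

Next let $\xi$ be a random variable with distribution function $\phi$. By \eqref{plus}, $\cL_+\phi(x)=E[N(\xi-x);\,\xi>x]$. Expand $(\xi-x)^{-\alpha}$ around $\xi=m_1$ on the event $|\xi|<|x|/2$, whose complement has exponentially small probability. Since $\cL_0\phi$ and $\cL_-\phi$ are $O(e^x)$, we obtain
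\begin{equation}\label{Lphi}
\cL\phi(x)=H'(x)\bigl(1+O(|x|^{-3})\bigr)\qquad(x\to-\infty).
\end{equation}

The function $|V'|+|V''|$ is at most $C\theta^3e^{-\theta/2}$ on $[-\theta,-\theta/2]$, and at most $C\beta|x|^{-\alpha}$ to the left of this interval. Hence $|\psi'|+|\psi''|\le Ce^{-\theta/3}(1+|x|)^{-\alpha}$ on $\R$. The terms $\cL_\pm\psi$ are convolutions of $\psi'$ with kernels of size $O((1+|z|)^{-\alpha})$. As $\alpha>1$, it follows that
\begin{equation}\label{Lpsi}
|\cL\psi(x)|\le Ce^{-\theta/3}(1+|x|)^{-\alpha}.
\end{equation}

For $x\le-\theta/2-1$, the last two terms of \eqref{terms} are bounded by $C\delta\beta H'\le C\delta V'$, because of \eqref{Lphi} and \eqref{Lpsi}. For $x\ge-\theta/2-1$ they are bounded by $C\beta$. There $\omega=1$ and $V\ge\phi/2\ge e^{-\theta/2}/C$, so that $C\beta\le Ce^{-\theta/3}\omega V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
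The right hand side of \eqref{adm} increases with $q$. For $1<\rho<2$, the number $\rho\hat c$ is therefore admissible and $\hat c/\rho$ is not. If $\hat c$ is large, Propositions \ref{upper} and \ref{lower} and Corollary \ref{speeds} give
\[
\rho^{-6}\hat c-M\le\underline c\le\overline c\le\rho^6\hat c .
\]
Taking $\rho$ close to $1$ proves the first assertion.

The function $\hat c(\eps)$ is non-increasing. It is bounded exactly when $I(z)\le qe^{-z/q}$ for some $q$ and all $z\ge0$. This holds exactly when the right tail of $\nu$ has an exponential moment, which proves a). In case b), Proposition \ref{upper} applies with one large $q$ for all $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
A number $q$ is admissible if and only if $I(qt)\le qe^{-t}$ for $0\le t\le T$. Thus $\hat c(\eps)=\sup_{t\le T}q_t$, where $q_t\le Me^t$ is the unique root of $I(qt)=qe^{-t}$. Since $I>0$, we have $tq_t\to\infty$ as $t\to\infty$.

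In case a), $I(z)\sim\kappa z^{1-\alpha}$, and so $q_t^\alpha\sim\kappa t^{1-\alpha}e^t$. In case b), $-\log I(z)\sim\lambda z^p$, and so $\lambda(tq_t)^p\sim t$. In both cases $q_t$ is asymptotic to an eventually increasing function that tends to infinity. Hence $\hat c(\eps)\sim q_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Extend $f$ to a $C^1$ function on $[0,2]$. Take $V$, $\beta$, $\delta$ and $\omega$ from Lemma \ref{approx}. Let $s=\pm1$ and $W=(1+s\delta)V$. By the mean value theorem, for some $\zeta$ between $V$ and $W$,
\[
s\bigl((1+s\delta)f(V)-f(W)\bigr)=\delta\bigl(f(V)-Vf'(\zeta)\bigr)\ge\delta\bigl(b_0V-Cf(V)\bigr),
\]
where $b_0=|f'(1)|/2$. Indeed, $-f'(\zeta)\ge b_0$ if $V$ is near $1$, and $V\le Cf(V)$ otherwise. Combine this with \eqref{residual} and $\omega f(V)\le2V'$. If the constant $C_1$ is large enough, then for all large $\theta$
\begin{equation}\label{strict}
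s\Bigl((1+sC_1\delta)W'-\beta\cL W-\omega f(W)\Bigr)\ge\tfrac12b_0\delta\,\omega V .
\end{equation}

For small $\eps$, continuity and \eqref{level} allow us to choose $\theta$ such that
\[
W(-\theta+\delta)=(1-\delta)\eps\quad(s=1),\qquad W(-\theta)=(1+\delta)\eps\quad(s=-1).
\]
For $s=1$, we then have $\omega=1$ wherever $W\ge(1-\delta)\eps$. For $s=-1$, we have $\omega=0$ wherever $W\le(1+\delta)\eps$. In both cases $V$ has a positive lower bound where $\omega>0$. Since $\cL$ is homogeneous of order $\alpha$, \eqref{strict} shows that $x\mapsto W(\beta^{1/\alpha}x)$ is an upper wave for $s=1$ and a lower wave for $s=-1$, if $\eta$ is small. Its speed is $c=(1+sC_1\delta)\beta^{-1/\alpha}$.

For either sign, \eqref{level} gives
\[
\theta=T-\frac{\alpha-1}T+O(T^{-2}),\qquad c^\alpha=\frac{H(-\theta)}\eps\bigl(1+O(T^{-3})\bigr).
\]
Also
\[
H(-\theta)=\kappa\Bigl(\theta+m_1-\frac{\alpha m_2}{2\theta}+O(\theta^{-2})\Bigr)^{1-\alpha}.
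\]
Both wave speeds therefore have the stated form, and Corollary \ref{speeds} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
On functions of $-p\cdot x$, the operator \eqref{gend} acts as a one-dimensional strictly stable generator $\cL_p$ with $\kappa=h(p)^\alpha$.

Choose finitely many unit vectors $p_i$ such that the half spaces $p_i\cdot x\le(1+\delta/2)h(p_i)$ intersect in a subset of $(1+\delta)Z$. For small $\eps$, Proposition \ref{upper} and the computation of $\hat c$ above give an upper wave $W_i$ for $\cL_{p_i}$ with speed $c_i<(1+\delta/2)h(p_i)\ell_\eps$. By Proposition \ref{comparison}, for every small $\eta'>0$ there is a shift $z_0$ such that
\[
u(x,t)\le W_i(z_0+c_it-p_i\cdot x)+\eta' .
\]
This proves the second limit.

\smallskip
For the first limit we bend a planar wave, as in \cite{aw}. Choose a smooth convex body $D$ with $(1-\delta/2)Z\subset D\subset Z$. Let $\gamma\in C^\infty(\R^d)$ agree with the gauge of $D$ for $|x|\ge1$. For such $x$, the vectors $p=\nabla\gamma(x)$ are bounded and satisfy $h(p)\ge1$. The generators $\cL_p$ thus satisfy \eqref{size} with a common $M$, and all have $\kappa\ge1$. For small $\eps$, Proposition \ref{lower} gives a common lower wave $U$, with speed $c>c':=(1-\delta/2)\ell_\eps$. Decrease its margin $\eta$ so that $J=[U(\infty)-\eta,U(\infty)]\subset(\eps,1)$, and put
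\[
w(x,t)=U(z)-\eta/2,\qquad z=z_0+c't-\gamma(x).
\]
We claim that, if $z_0$ is large,
\begin{equation}\label{bent}
\partial_tw-\cL w\le f_\eps(\zeta)\quad\text{whenever }\zeta\in[0,1],\ |\zeta-w|\le\eta/4 .
\end{equation}
Such a $\zeta$ exists only if $U(z)\ge\eta/4$, that is, for $z\ge z_1$ with some fixed $z_1$.

As $z\to\infty$, both $\partial_tw$ and $\cL w$ tend to $0$ uniformly. This follows from $U',U''\to0$ and the boundedness of the first and second derivatives of $\gamma$. Also $\zeta\in J$ for large $z$. Thus \eqref{bent} holds for $z\ge z_2$, with $z_2$ independent of $z_0$.

If $z_1\le z\le z_2$, then $\gamma(x)\ge z_0-z_2$, so $|x|$ is large. With $p=\nabla\gamma(x)$ and $\nu$ the L\'evy measure of \eqref{gend},
\begin{align*}
|\cL w-(\cL_pU)(z)|&\le\|U'\|_\infty\int|\gamma(x+y)-\gamma(x)-p\cdot y|\,\nu(dy)\\
&\le C\int\min\Bigl\{\frac{|y|^2}{|x|},|y|\Bigr\}\,\nu(dy)\le C|x|^{1-\alpha}.
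\end{align*}
For large $z_0$ this is less than $(c-c')\min_{[z_1,z_2]}U'$. Now \eqref{bent} follows from the lower wave inequality for $\cL_p$.

The function $w(\cdot,0)$ is at most $U(\infty)<1$ and is negative outside a ball. If $R$ is large, Corollary \ref{fill} gives a time $t_1$ with $u(\cdot,t_1)\ge w(\cdot,0)$. By Proposition \ref{comparison}, $u(\cdot,t_1+t)\ge w(\cdot,t)$. For large $z_0$ this yields $u(\cdot,t_1+t)\ge U(\infty)-\eta>\eps$ on $c'tD$. This set contains $(1-\delta/2)^2\ell_\eps tZ$, and $(1-\delta/2)^2>1-\delta$. A second application of Corollary \ref{fill} proves the first limit.
\end{proof}

\section{Facts About Equations with a Cutoff}

In this section $\cL$ generates a L\'evy process $X$ in $\R^d$, and $S(t)\varphi(x)=E\,\varphi(x+X_t)$. A \emph{solution} of \eqref{eq} is a Borel function $u:\R^d\times[0,\infty)\to[0,1]$ such that
\begin{equation}\label{mild}
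u(t)=e^{-Kt}S(t)u_0+\int_0^te^{-K(t-s)}S(t-s)\bigl[Ku(s)+f_\eps(u(s))\bigr]\,ds .
\end{equation}
By Fubini's theorem, this identity holds for all $K\ge0$ if it holds for one. If $K$ is at least the Lipschitz constant of $f$, then $\zeta\mapsto K\zeta+f_\eps(\zeta)$ is non-decreasing and left continuous, and it maps $[0,1]$ into $[0,K]$. Iteration of \eqref{mild} from $0$ then increases to a solution. Uniqueness is not needed, since the following estimate holds for every solution.

\begin{proposition}\label{comparison}
Let $w\in C^1(\R^d\times[0,t_1])$ be bounded, with bounded and Lipschitz continuous first derivatives. Let $\eta>0$, and suppose that for all $t$ and almost all $x$
\[
\partial_tw-\cL w\ge f_\eps(\zeta)\quad\text{whenever }\zeta\in[0,1],\ |\zeta-w(x,t)|\le\eta .
\]
Then there is $K$ such that every solution satisfies
\[
(u-w)_+(t)\le e^{Kt}S(t)\bigl[(u-w)_+(0)\bigr]\qquad(0\le t\le t_1).
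\]
If the differential inequality is reversed, the same holds for $(w-u)_+$.
\end{proposition}

\begin{proof}
Choose $K$ with $K\eta\ge\max f+\|\partial_tw-\cL w\|_\infty$, and put
\[
g(v)=\sup_{0\le\zeta\le1}\bigl(f_\eps(\zeta)-K|\zeta-v|\bigr).
\]
Then $g$ is $K$-Lipschitz and $g\ge f_\eps$ on $[0,1]$. Treating $|\zeta-w|\le\eta$ and $|\zeta-w|>\eta$ separately shows that $\partial_tw-\cL w\ge g(w)$.

Mollify $w$ in $x$, apply Duhamel's formula, and remove the mollification. Since $g(w)$ is uniformly continuous, we find that $w$ satisfies \eqref{mild} with $g$ in place of $f_\eps$ and with $\ge$ in place of equality. Now
\[
K(u-w)+f_\eps(u)-g(w)\le2K(u-w)_+ .
\]
Hence $v(t)=e^{Kt}(u-w)_+(t)$ satisfies
\[
v(t)\le S(t)v(0)+2K\int_0^tS(t-s)v(s)\,ds .
\]
Iteration gives $v(t)\le e^{2Kt}S(t)v(0)$. For the reversed inequality, use the function $\inf_\zeta\bigl(f_\eps(\zeta)+K|\zeta-v|\bigr)$ instead of $g$.
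\end{proof}

\begin{corollary}\label{fill}
Let $\eps<\zeta_0<\zeta_1<1$. There are $t_1$ and $R_1$ such that $u(\cdot,t)\ge\zeta_0$ on $B(x,R_1)$ implies $u(x,t+t_1)\ge\zeta_1$.
\end{corollary}

\begin{proof}
Let $y'=f(y)/2$ and $y(0)=\zeta_0$, and choose $t_1$ with $y(t_1)>\zeta_1$. Apply Proposition \ref{comparison} to $y$ and to the solution restarted at time $t$. This gives
\[
u(x,t+t_1)\ge y(t_1)-e^{Kt_1}\operatorname{Prob}\bigl(|X_{t_1}|\ge R_1\bigr),
\]
which exceeds $\zeta_1$ for large $R_1$.
\end{proof}

\begin{corollary}\label{speeds}
Let $d=1$ and assume \eqref{data}. If there is an upper wave with speed $c$, then $\overline c(\eps)\le c$. If there is a lower wave with speed $c$, then $\underline c(\eps)\ge c$.
\end{corollary}

\begin{proof}
Let $W$ be an upper wave and $0<\eta'<\eta/2$. For large $z_0$ we have $u_0\le W(\cdot+z_0)+\eta'$. Proposition \ref{comparison} gives $u(x,t)\le W(x+z_0+ct)+\eta'$. As $\eta'$ is arbitrary, $\sup_{x\le-c't}u\to0$ for every $c'>c$.

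If $W$ is a lower wave, take $\eta'$ so small that also $W(\infty)-2\eta'>\eps$. For large $z_0$ we have $u_0\ge W(\cdot-z_0)-\eta'$, and therefore $u(x,t)\ge W(x-z_0+ct)-\eta'$. Thus $u\ge W(\infty)-2\eta'$ for $x\ge C-ct$. By Corollary \ref{fill}, $\inf_{x\ge-c't}u\to1$ for every $c'<c$.
\end{proof}

\end{document}
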